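\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{Pluri-finely holomorphic functions satisfy\\ the theorems of Weierstrass and Oka}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newcommand{\pf}[1][Proof]{\noindent\textit{#1}. }
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\maketitle
\footnote{2020 Mathematics Subject Classification 32U15, 31C40, 30G12, 32B05, 32E30}

\begin{abstract}
We prove the Weierstrass preparation and division theorems for weakly pluri-finely holomorphic functions on $\C^n$. Their germs form regular Noetherian local rings, and the Nullstellensatz and the coherence theorems of Oka and Cartan hold in the pluri-fine topology. We also prove that outside a pluripolar set such a function is pluri-finely locally a uniform limit of rational functions. Thus the weak and the strong notion of pluri-fine holomorphy agree quasi-everywhere.
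\end{abstract}

\begin{center}
\section{Introduction}
\end{center}

The pluri-fine topology $\F$ on $\C^n$ is the topology generated by the plurisubharmonic (psh) functions. Notions that refer to it carry the prefix $\F$, and all others refer to the Euclidean topology. For $n=1$ it is the fine topology of H.~Cartan. It supports the theory of finely holomorphic functions of Debiard, Gaveau, Lyons and Fuglede, which is the modern form of Borel's theory of monogenic functions. See \cite{Fu81}.

In \cite{Fu86} Fuglede proposed to build a function theory of several variables on $\F$. The first obstacle, local connectedness, was removed by El Marzguioui and Wiegerinck \cite{EW1}. Two definitions were then compared by El Kadiri, Fuglede and Wiegerinck \cite{EFW}. A function on an $\F$-open set is \emph{weakly $\F$-holomorphic} if it is $\F$-continuous and finely holomorphic on every complex line. It is \emph{strongly $\F$-holomorphic} if each point has a compact $\F$-neighbourhood $K$ on which it is a uniform limit of functions holomorphic near $K$. Strong implies weak, and the converse is left open in \cite{EFW}. It is known that the weak class is stable under composition, that zero sets are pluripolar, and that Riemann's extension theorem holds. See \cite{EW3,EFW} and the survey \cite{Wi}. These are results of potential theory. The aim of this paper is to establish the local function theory and analytic geometry.

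We work with the larger class, so from now on \emph{$\F$-holomorphic} means weakly $\F$-holomorphic. The first theorem provides a differential calculus. For $n=1$ it is due to Fuglede \cite{Fu81}.

\begin{theorem}\label{T1}
For a function $f$ on an $\F$-open set $\Omega\subseteq\C^n$ the following are equivalent.
\begin{itemize}
\item[(i)] $f$ is $\F$-holomorphic.
\item[(ii)] $f$ is $\F$-locally bounded and finely holomorphic in each variable separately.
\item[(iii)] For every $a\in\Omega$ and every integer $m\ge1$ there are an $\F$-open set $V$ with $a\in V\subseteq\Omega$ and a function $G\in C^m(\C^n)$ such that $G=f$ and $\db G=0$ on $V$.
\item[(iv)] Condition (iii) holds for $m=1$.
\end{itemize}
In that case the derivatives $\partial f/\partial z_j:=\partial G/\partial z_j$ are well defined and $\F$-holomorphic, so $f$ has a formal Taylor series $T_af$ at each point $a$. If $\Omega$ is $\F$-connected and $T_af=0$ for one $a$, then $f=0$.
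\end{theorem}

The second theorem concerns the question of \cite{EFW}.

\begin{theorem}\label{T2}
Let $f$ be $\F$-holomorphic on $\Omega$. There is a relatively $\F$-closed pluripolar set $E\subset\Omega$ such that every point of $\Omega\setminus E$ has a compact $\F$-neighbourhood $K$ on which $f$ is a uniform limit of rational functions with poles off $K$. In particular, $f$ is strongly $\F$-holomorphic on $\Omega\setminus E$.
\end{theorem}

Conversely, an $\F$-continuous function with this property is $\F$-holomorphic, by \cite[Proposition 2.7 and Corollary 3.8]{EFW}. So Theorem \ref{T2} characterizes the weak class. We have not been able to decide whether $E$ can always be taken empty, and to that extent the question remains open. All our other results hold at every point.

\begin{theorem}\label{T3}
Let $f$ be an $\F$-holomorphic map from an $\F$-open neighbourhood of $a\in\C^n$ to $\C^n$ whose Jacobian matrix at $a$ is invertible. Then $f$ maps some $\F$-open neighbourhood of $a$ bijectively onto an $\F$-open set, and the inverse is $\F$-holomorphic.
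\end{theorem}

Let $\A$ be the sheaf of $\F$-holomorphic functions on the space $(\C^n,\F)$, and let $\A_n$ be its stalk at $0$. Write the coordinates as $(z,w)\in\C^{n-1}\times\C$. A germ $f\in\A_n$ is \emph{regular of order $d$} if the series $T_0f(0,w)$ has order $d<\infty$. Our main result is the following.

\begin{theorem}\label{T4}
Let $f\in\A_n$ be regular of order $d$.
\begin{itemize}
\item[(a)] We have $f=u\,(w^d+\lambda_{d-1}w^{d-1}+\dots+\lambda_0)$, where $u$ is a unit of $\A_n$ and the $\lambda_j\in\A_{n-1}$ vanish at $0$.
\item[(b)] Every $g\in\A_n$ can be written $g=qf+r$, where $q\in\A_n$ and $r\in\A_{n-1}[w]$ has degree less than $d$.
\end{itemize}
Both representations are unique.
\end{theorem}

\begin{corollary}\label{C5}
The ring $\A_n$ is a regular Noetherian local ring with completion $\C[[z_1,\dots,z_n]]$. In particular it has unique factorization. Moreover, let $f_1,\dots,f_s\in\A_{n+p}$. Every formal solution $\hat y(z)$ of the system $T_0f_i(z,y)=0$ with $\hat y(0)=0$ agrees to any prescribed order with a solution $y\in(\A_n)^p$ of the system $f_i(z,y)=0$.
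\end{corollary}

Call a subset of an $\F$-open set $\Omega$ \emph{$\F$-analytic} if, $\F$-locally in $\Omega$, it is the common zero set of finitely many $\F$-holomorphic functions.

\begin{theorem}\label{T6}
(a) The sheaf of rings $\A$ is coherent.

(b) If $g\in\A_n$ vanishes on the common zeros of $f_1,\dots,f_s\in\A_n$ in some $\F$-neighbourhood of $0$, then a power of $g$ lies in the ideal $(f_1,\dots,f_s)$.

(c) The ideal sheaf of every $\F$-analytic set is coherent.
\end{theorem}

These statements do not reduce to the classical ones. An $\F$-open set may have no interior point, and Taylor series may diverge. For example, $\sum_{j\ge1}e^{-j^4}/(2^{-j}-z)$ converges uniformly off the discs $|z-2^{-j}|<e^{-j^3}$, whose union is thin at $0$. It defines an element of $\A_1$ with Taylor coefficients $\sum_je^{-j^4}2^{j(k+1)}$, so the radius of convergence is zero.

Theorem \ref{T4} contrasts with what is known for other quasianalytic classes. For quasianalytic systems of smooth germs on $\mathbb R^n$, Parusi\'nski and Rolin \cite{PR} proved that Weierstrass preparation forces all germs to be analytic. Belotto da Silva and Kiro \cite{BK} recently found quasianalytic Denjoy--Carleman rings that are not Noetherian. There is no conflict with \cite{PR}, because an $\F$-neighbourhood of $0$ need not contain a neighbourhood of $0$ in $\mathbb R^n$.

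Several of our tools are borrowed. The gluing in Lemma \ref{ext} is that of El Marzguioui and Wiegerinck \cite{EW3}. Quasi-continuity was used to approximate $\F$-psh functions off a pluripolar set by El Kadiri and Wiegerinck \cite{EKW}. In the holomorphic case we need in addition pseudoconvex sets on which to solve the $\db$-equation, and their construction is the main point of Section 4. Peak functions are obtained there from the Ohsawa--Takegoshi theorem in the manner of Demailly, and the passage from $L^2$ to uniform bounds follows H\"ormander and Wermer \cite{HW}. Division by a generic polynomial is familiar from the work of Malgrange, Mather and {\L}ojasiewicz on smooth functions, see \cite{Lo}. The algebra in Section 7 is that of R\"uckert, Oka and Cartan, see \cite{GR,Ho}.

\begin{center}
\section{Preliminaries}
\end{center}

We write $B_r=B(0,r)$. We fix a smooth radial function $\kappa\ge0$ with support in $B_1$ and integral $1$, and put $\kappa_\rho(z)=\rho^{-2n}\kappa(z/\rho)$. The facts needed from one variable are due to Fuglede \cite{Fu72,Fu81}.

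\begin{theorem}\label{one}
(a) A function $f$ on a finely open subset of $\C$ is finely holomorphic if and only if it has a finely continuous fine complex derivative $f'$. Then $f'$ is finely holomorphic, and $\mathrm{Re}\,f$ and $\mathrm{Im}\,f$ are finely harmonic.

(b) A finely holomorphic function on a fine domain is zero if it vanishes with all its derivatives at one point.

(c) Fine subharmonicity is a finely local property, preserved by sums and finite maxima. A bounded function on a Euclidean open set is finely subharmonic if and only if it is subharmonic.
\end{theorem}

The next four statements are \cite[Lemma 3.1]{EW1}, \cite[Theorem 1.2]{EW2}, \cite[Theorems 2.10 and 4.6]{EFW} and the quasi-Lindel\"of property of \cite{BT87}.

\begin{theorem}\label{fine}
(a) The sets $\{z\in D:\psi(z)>0\}$, with $D$ open and $\psi$ psh on $D$, form a base of $\F$.

(b) Let $a$ be a point of an $\F$-open set $\Omega$. The union, over the complex lines $L$ through $a$, of the fine components of $a$ in $\Omega\cap L$ is an $\F$-neighbourhood of $a$.

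(c) $\F$-holomorphic maps are continuous for the pluri-fine topologies of source and target, and their compositions are $\F$-holomorphic.

(d) A union of $\F$-open sets differs from some countable subunion by a pluripolar set.
\end{theorem}

We also use some standard results of complex analysis. Parts (a) and (b) below are in \cite[Section 4.4]{Ho}, part (c) is a case of \cite{OT}, and part (d) is in \cite{HW}. The constants depend only on $n$.

\begin{theorem}\label{std}
(a) If $\psi<1$ is psh on $B_1$ and $\psi(0)=0$, then $\int_{B_{1/2}}e^{-\psi}\le C$.

(b) If $D\subseteq B_2$ is open and pseudoconvex and $\beta\in L^2_{0,1}(D)$ is $\db$-closed, then $\db s=\beta$ has a solution with $\|s\|_{L^2(D)}\le C\|\beta\|_{L^2(D)}$.

(c) If $u$ is psh on $B_4$ and $u(x)>-\infty$, there is a holomorphic $h$ on $B_4$ with $h(x)=e^{u(x)}$ and $\int_{B_4}|h|^2e^{-2u}\le C$.

(d) If $s\in C^1(B)$, where $B=B(y,\rho)$, then $|s(y)|\le C\big(\rho^{-n}\|s\|_{L^2(B)}+\rho\sup_B|\db s|\big)$.

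(e) Let $\varphi$ be bounded and psh on $B_5$. There are open sets $B_3\supseteq O_1\supseteq O_2\supseteq\cdots$ and psh functions $u_j\le0$ on $B_4$ such that the restriction of $\varphi$ to $B_3\setminus O_j$ is continuous, $u_j=-1$ on $O_j$, and $u_j\to0$ pointwise outside a pluripolar set.
\end{theorem}

Part (e) follows from the results of Bedford and Taylor \cite{BT82}. By quasi-continuity, choose the $O_j$ with capacities relative to $B_4$ tending to $0$, and let $u_j$ be their relative extremal functions. These increase. Their regularized limit has zero boundary values and zero Monge--Amp\`ere measure, so it vanishes. Finally, negligible sets are pluripolar.

\begin{lemma}\label{norm}
Let $W$ be an $\F$-neighbourhood of $a$ and let $0<\eps\le1$. On some ball centered at $a$ there is a psh function $\varphi$ with
$$-1\le\varphi\le0,\qquad\varphi(a)>-\eps,\qquad\{\varphi>-1\}\subseteq W.$$
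The set $W$ has Lebesgue density $1$ at $a$. A $C^m$ function that vanishes on an $\F$-open set vanishes there with all its derivatives of order at most $m$.
\end{lemma}

\pf By Theorem \ref{fine}(a) there is a psh function $\psi$ near $a$ with $\psi(a)=1$ and $\{\psi>0\}\subseteq W$. On a small ball we have $\psi<1+\eps$, and we take $\varphi=\max(\psi,0)/(1+\eps)-1$. By the mean value inequality, $\{\varphi=-1\}$ occupies a proportion at most $\eps$ of each smaller concentric ball. This gives the density. The zero set of a $C^1$ function has density $0$ at any point where the differential is not zero, and the last assertion follows by induction on $m$. \qed

In particular the complement of a proper algebraic subset of $\C^n$ is $\F$-dense.

\begin{center}
\section{Proof of Theorem \ref{T1}}
\end{center}

We need a quantitative form of the density statement, with an exponent that is large when $\eps$ is small.

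\begin{lemma}\label{vol}
Let $\varphi\le0$ be psh near $\overline{B(x,1)}$, and suppose that $\varphi(x)\ge-\eps$, where $0<\eps\le1/4$. Then
$$\vol\big(B(x,\rho)\cap\{\varphi\le-1/2\}\big)\le C\rho^{1/(8\eps)}\qquad(0<\rho\le1/5),$$
where $C$ depends only on $n$.
\end{lemma}

\pf The maximum $M(t)$ of $\varphi$ on $\overline{B(x,t)}$ is a convex function of $\log t$ with values in $[-\eps,0]$. Hence
$$M(5\rho)-M(\rho)\le\frac{\eps\log5}{\log(1/\rho)}<\eta:=\frac{2\eps}{\log(1/\rho)}.$$
Choose $y\in\overline{B(x,\rho)}$ with $\varphi(y)=M(\rho)$. The function $\psi=(\varphi-\varphi(y))/\eta$ vanishes at $y$ and is less than $1$ on $B(y,4\rho)$. By Theorem \ref{std}(a), the integral of $e^{-\psi}$ over $B(y,2\rho)\supseteq B(x,\rho)$ is at most $C$. Where $\varphi\le-1/2$ we have $e^{-\psi}\ge e^{1/(4\eta)}=\rho^{-1/(8\eps)}$. \qed

The next lemma is the basis of everything that follows. The set $Z$ will be needed in Section 6.

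\begin{lemma}\label{ext}
Let $\Omega$ be $\F$-open and let $Z$ be a proper algebraic subset of $\C^n$, possibly empty. Let $f$ be bounded on $\Omega\setminus Z$ and finely holomorphic there in each variable separately. For $a\in\Omega$ and $m\ge1$ there are an $\F$-open set $V$ with $a\in V\subseteq\Omega$ and a compactly supported $G\in C^m(\C^n)$ such that $G=f$ on $V\setminus Z$ and $\db G=0$ on $V$.
\end{lemma}

\pf Assume $|f|\le1$. Put $N=2n+m$ and $\eps=1/(16N)$, and take $\varphi$ from Lemma \ref{norm} with $W=\Omega$. After a translation and a dilation, $a=0$ and $\varphi$ is defined on $B_3$. Let
$$U=\{z\in B_3:\varphi(z)>-1/2\},\qquad V=\{z\in B_1:\varphi(z)>-\eps\}.$$

\emph{Step 1: a Sobolev extension.} Let $u_1=\mathrm{Re}\,f$ and $u_2=\mathrm{Im}\,f$. On $B_3\setminus Z$ define
$$\tilde u_k=\begin{cases}\max(u_k+8\varphi,-5)&\text{where }\varphi>-1,\\ -5&\text{where }\varphi<-3/4.\end{cases}$$
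The two formulas agree on the overlap. By Theorem \ref{one}(a) and (c), $\tilde u_k$ is subharmonic in each complex variable. A separately subharmonic function that is bounded above is subharmonic, by Avanissian's theorem \cite{Av}. Since $\tilde u_k$ is bounded and $Z$ is closed and polar, $\tilde u_k$ extends to a bounded subharmonic function on $B_3$. Put
$$F=(\tilde u_1-8\varphi)+i(\tilde u_2-8\varphi).$$
Then $F=f$ on $U\setminus Z$. Being a linear combination of bounded subharmonic functions, $F$ belongs to $W^{1,2}_{loc}(B_3)$, and $F*\kappa_\rho\to F$ at every point as $\rho\to0$.

We claim that $\alpha=\db F$ vanishes almost everywhere on $U$. On almost every line $L$ parallel to the $z_k$-axis, $F$ is a Sobolev function of one complex variable. It is therefore approximately differentiable almost everywhere on $L$, and its approximate derivatives are its weak derivatives \cite[Section 6.1]{EG}. At each point of $L\cap U\setminus Z$ it has a fine complex derivative. Fine neighbourhoods have density $1$, so the approximate differential at such a point is complex linear. Fubini's theorem proves the claim. Lemma \ref{vol} and the Cauchy--Schwarz inequality now give
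\begin{equation}\label{e1}
\int_{B(x,\rho)}|\alpha|\le C\|\alpha\|_{L^2(B_2)}\,\rho^N\qquad(x\in V,\ 0<\rho\le1/5).
\end{equation}

\emph{Step 2: smoothing.} The radial function $\kappa_{1/2}-\kappa$ has integral zero, so it equals $\Delta\Theta$ for a smooth $\Theta$ supported in $B_1$. Put $\Theta_\rho(z)=\rho^{2-2n}\Theta(z/\rho)$. For $j\ge4$ let $\rho_j=2^{-j}$ and $F_j=F*\kappa_{\rho_j}$. Writing $\alpha=\sum\alpha_kd\bar z_k$, we have
$$F_{j+1}-F_j=F*\Delta\Theta_{\rho_j}=4\sum_k\alpha_k*\frac{\partial\Theta_{\rho_j}}{\partial z_k}.$$
If $\dist(y,V)<2\rho_j$, then $B(y,\rho_j)\subseteq B(x,3\rho_j)$ for some $x\in V$, and (\ref{e1}) yields
$$|D^l(F_{j+1}-F_j)(y)|\le C\rho_j^{N+1-2n-l}\qquad(0\le l\le m).$$
Choose smooth functions $\theta_j$, equal to $1$ near $\overline V$ and supported in $\{\dist(\cdot,V)<2\rho_j\}$, with $|D^l\theta_j|\le C\rho_j^{-l}$ for $l\le m$. The $C^m$ norm of $\theta_j(F_{j+1}-F_j)$ is at most $C\rho_j$. Hence
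$$G=\theta_4F_4+\sum_{j\ge4}\theta_j(F_{j+1}-F_j)$$
converges in $C^m(\C^n)$. For $x\in V$ we get $G(x)=\lim F_j(x)=F(x)$ and $\db G(x)=\lim\alpha*\kappa_{\rho_j}(x)$. The last limit is $0$ by (\ref{e1}), since $N>2n$. \qed

\pf[Proof of Theorem \ref{T1}] The implications (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(iv) are trivial. Lemma \ref{ext} gives (ii)$\Rightarrow$(iii), and Theorem \ref{one}(a) gives (iv)$\Rightarrow$(i).

By Lemma \ref{norm}, the derivatives of $G$ on $V$ depend only on $f$. For $m=2$ the same lemma gives $\db(\partial G/\partial z_j)=(\partial/\partial z_j)\db G=0$ on $V$. So $\partial f/\partial z_j$ satisfies (iv).

Suppose that $T_af=0$. On each complex line through $a$, all fine derivatives of $f$ vanish at $a$. By Theorems \ref{one}(b) and \ref{fine}(b), $f=0$ on an $\F$-neighbourhood of $a$. Thus $\{a:T_af=0\}$ is $\F$-open. It is also relatively $\F$-closed, because the derivatives of $f$ are $\F$-continuous. \qed

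The product rule and the chain rule pass from the extensions $G$ to $\F$-holomorphic functions. Hence $T_0$ embeds $\A_n$ in the ring of formal power series and commutes with differentiation and substitution.

\medskip
\noindent\textbf{Remark.} Boundedness cannot be dropped from (ii), so Hartogs' theorem on separate holomorphy has no pluri-fine analogue. In $\C^2$ let $\eps_j=e^{-j^3}$ and $\ell_j=w-z/j-\eps_j$. The set $\Omega$ where no $\ell_j$ vanishes is $\F$-open, since for small $c_j>0$ the psh function $\sum c_j\log|\ell_j|$ is finite at any given point of $\Omega$. On $\Omega$ put
$$f=\sum_{j\ge1}j^2\eps_j\,zw/\ell_j .$$
This function is zero on the axes and meromorphic on each line $w=c\ne0$. On a line $z=c\neq0$ its poles accumulate only at $w=0$, and the series converges uniformly near $0$ off the discs $|\ell_j|<\sqrt{\eps_j}$. Apart from finitely many, these discs form a set that is thin at $0$. So $f$ is separately finely holomorphic. Now fix $r>0$ different from all the numbers $k\eps_k$. On the circle $\{w=z/j,\ |z|=r\}$ the $j$-th term equals $-jz^2$, while the sum of the other terms stays bounded as $j\to\infty$. By Lemma \ref{norm} and the mean value inequality, a given $\F$-neighbourhood of $0$ meets all these circles if $r$ is small. Hence $f$ is unbounded on it.

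\begin{center}
\section{Proof of Theorem \ref{T2}}
\end{center}

The natural Euclidean neighbourhoods of a set $\{\varphi\ge c\}$ are in general not pseudoconvex. We therefore cover the set where $\db G\ne0$, piece by piece, with lemniscates $\{|P_j|\le c_j\}$. The complement of finitely many lemniscates is pseudoconvex. The polynomials will be chosen so large at a given point that an $\F$-neighbourhood of this point avoids all the lemniscates.

\begin{lemma}\label{peak}
Let $u\le0$ be psh on $B_4$, with $u\le-1$ on an open set $O\subseteq B_3$. Let $x\in B_1$ and $u(x)>-\infty$. For each $k\ge1$ there is a polynomial $P$ with
$$\sup_{B_3}|P|\le1,\qquad|P(x)|\ge c\,e^{ku(x)},\qquad\|P\|_{L^2(O)}\le e^{-k},$$
where $c>0$ depends only on $n$.
\end{lemma}

\pf Apply Theorem \ref{std}(c) to $ku$. The resulting function satisfies $\|h\|_{L^2(O)}\le Ce^{-k}$ and $\|h\|_{L^2(B_4)}\le C$, hence $\sup_{B_3}|h|\le C'$. Divide $h$ by $2\max(C,C')$ and take a Taylor polynomial of high degree. \qed

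\pf[Proof of Theorem \ref{T2}] The points that have a neighbourhood $K$ as in the theorem form an $\F$-open set. Let $E$ be its complement in $\Omega$. By Theorem \ref{fine}(d), it suffices to show that each $a\in\Omega$ has an $\F$-neighbourhood that meets $E$ in a pluripolar set.

Put $\delta=1/(2n+2)$. By Lemmas \ref{ext} and \ref{norm} we may assume, after a translation and a dilation, that $a=0$ and that we have the following data: a psh function $\varphi$ on $B_5$ with $-1\le\varphi\le0$, $\varphi(0)>-\delta/4$ and $\{\varphi>-1\}\subseteq\Omega$, and a compactly supported $G\in C^1(\C^n)$ with $G=f$ and $\db G=0$ on $\{\varphi>-1\}$.

Take $O_j$ and $u_j$, $j\ge1$, from Theorem \ref{std}(e). Put $O_0=B_3\cap\{\varphi<-1/2\}$ and $u_0=2\varphi$. Let $x\in B_1$ be a point with $\varphi(x)>-\delta/4$ and $u_j(x)\to0$. We show that $x\notin E$, which will finish the proof. Passing to a subsequence of the indices $j\ge1$, we can find $\eta_j>0$ with
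\begin{equation}\label{e2}
\sum_{j\ge0}\big(u_j(x)-\eta_j\big)>-\delta .
\end{equation}

We construct inductively functions $v_j=k_j^{-1}\log|P_j|$, $j\ge0$, where the $P_j$ are polynomials. They determine the sets
\begin{align*}
D_j&=\{z\in B_2:v_i(z)>-1/2\text{ for }i<j\},\\
K_j&=\{z\in\overline B_1:v_i(z)\ge-\delta\text{ for }i<j\},\\
R_j&=\{z\in\overline B_2:\varphi(z)=-1,\ v_i(z)\ge-1/2\text{ for }i<j\}.
\end{align*}
The set $D_j$ is open and pseudoconvex, $K_j$ is a compact subset of it, and $\db G=0$ on $D_j\setminus R_j$. We require that
\begin{itemize}
\item[(A)] $v_j\le0$ on $B_3$ and $v_j(x)\ge u_j(x)-\eta_j$;
\item[(B)] $R_{j+1}\subseteq O_{j+1}$;
\item[(C)] there is a holomorphic function $h_j$ on $D_{j+1}$ with $|G-h_j|\le2^{-j}$ on $K_{j+1}$.
\end{itemize}

Suppose that the $v_i$ with $i<j$ have been chosen. Then $R_j\subseteq O_j$; for $j=0$ this is clear from the definitions. Let $P$ be given by Lemma \ref{peak} for $u_j$, $O_j$, $x$ and $k$. We check that $v_j=k^{-1}\log|P|$ has the three properties when $k$ is large. This is immediate for (A).

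The set $R_j\setminus O_{j+1}$ is compact, because $\varphi$ is continuous on the compact set $\overline B_2\setminus O_{j+1}$. It lies in $O_j$. The $L^2$ bound for $P$ therefore gives $|P|\le C_je^{-k}$ on it, with $C_j$ independent of $k$. So $v_j<-1/2$ there for large $k$, and (B) follows.

The form $P\,\db G=\db(PG)$ is bounded on $D_j$, uniformly in $k$, and it vanishes on $D_j\setminus O_j$. Its norm in $L^2(D_j)$ is thus at most $Ce^{-k}$. By Theorem \ref{std}(b) there is a function $s$ on $D_j$ with
$$\db s=P\,\db G,\qquad\|s\|_{L^2(D_j)}\le Ce^{-k}.$$
Then $Q=PG-s$ is holomorphic on $D_j$, and in particular $s$ is $C^1$. Put $\rho=e^{-k/(n+1)}=e^{-2\delta k}$. For large $k$, the balls of radius $\rho$ centered on $K_j$ lie in $D_j$. Theorem \ref{std}(d) gives
$$|s|\le C(\rho^{-n}e^{-k}+\rho)=2Ce^{-2\delta k}\quad\text{on }K_j.$$
The function $h_j=Q/P$ is holomorphic on $D_{j+1}$. On $K_{j+1}$ we have $|P|\ge e^{-\delta k}$, so $|G-h_j|=|s/P|\le2Ce^{-\delta k}$ there. This proves (C) and completes the construction.

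By (A) and (\ref{e2}), $v=\sum_jv_j$ is psh on $B_3$ and $v(x)>-\delta$. Therefore
$$K=\{z\in\overline B_1:v(z)\ge-\delta,\ \varphi(z)\ge-1/2\}$$
is a compact $\F$-neighbourhood of $x$, and $G=f$ on it. Since $v\le v_j$ for all $j$, it lies in every $K_j$. By (C), $h_j\to f$ uniformly on $K$.

Finally, $K_{j+1}$ is rationally convex. Indeed, a point $y$ outside $\overline B_1$ lies on a complex hyperplane that misses $\overline B_1$. If instead $v_i(y)<-\delta$ for some $i\le j$, then $P_i-P_i(y)$ has no zero on $K_{j+1}$. By the Oka--Weil theorem for rationally convex sets, $h_j$ is a uniform limit on $K_{j+1}$ of rational functions with poles off $K_{j+1}$. Hence $x\notin E$. \qed

\begin{center}
\section{Proof of Theorem \ref{T3}}
\end{center}

A smooth extension of $f$ has a smooth local inverse. The difficulty is to show that the image of an $\F$-neighbourhood is an $\F$-neighbourhood, since diffeomorphisms do not preserve $\F$.

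\medskip
\pf[Proof of Theorem \ref{T3}] By Theorem \ref{T1} there is a $C^5$ map $H$ with $H=f$ and $\db H=0$ on an $\F$-open set $V\ni a$. Choose concentric balls $B\Subset B'$ about $a$ such that $H$ is a diffeomorphism on $B'$, with inverse $S$. By Lemma \ref{norm} we may assume that there is a psh function $\psi$ on $B'$ with $0\le\psi\le1$ and $a\in V_0:=\{\psi>0\}\subseteq V$. We claim that $\psi\circ S$ is psh on $H(B)$.

The inverse of a complex linear map is complex linear. Hence the $C^4$ functions $(\partial S_j/\partial\bar y_k)\circ H$ vanish on $V_0$. By Lemma \ref{norm} their derivatives up to order $4$ vanish there too, and Taylor's formula gives
\begin{equation}\label{e3}
|\db S(y)|+|D\db S(y)|\le C\dist(S(y),V_0)^3\qquad(y\in H(B)).
\end{equation}
For small $\rho$, the function $\chi=\psi*\kappa_\rho$ is smooth and psh on $B$. It vanishes at distance greater than $\rho$ from $V_0$, and its first and second derivatives are $O(\rho^{-2})$. For $y\in H(B)$ and a unit vector $\xi$, put $g(\zeta)=S(y+\zeta\xi)$. With subscripts for derivatives,
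\begin{align*}
(\chi\circ g)_{\zeta\bar\zeta}={}&\sum_{j,k}\chi_{j\bar k}\big(g_{j,\zeta}\overline{g_{k,\zeta}}+g_{j,\bar\zeta}\overline{g_{k,\bar\zeta}}\big)\\
&+2\,\mathrm{Re}\Big(\sum_{j,k}\chi_{jk}\,g_{j,\zeta}\,g_{k,\bar\zeta}+\sum_j\chi_j\,g_{j,\zeta\bar\zeta}\Big).
\end{align*}
The first line is nonnegative, and the second is $O(\rho^{-2}\rho^3)$ by (\ref{e3}). So $(\psi*\kappa_\rho)\circ S+C\rho|y|^2$ is psh on $H(B)$, with $C$ independent of $\rho$. These functions decrease to $\psi\circ S$ as $\rho\downarrow0$, which proves the claim.

It follows that $f(V_0\cap B)=\{y\in H(B):\psi(S(y))>0\}$ is $\F$-open. On this set $\db S=0$, so $S$ is $\F$-holomorphic there by Theorem \ref{T1}. \qed

The implicit function theorem follows as usual. Let $r(z,\lambda)$ be an $\F$-holomorphic germ at $0$ with values in $\C^d$, where $\lambda\in\C^d$. Suppose that $r(0)=0$ and that $\partial r/\partial\lambda(0)$ is invertible. The map $(z,\lambda)\mapsto(z,r(z,\lambda))$ has an $\F$-holomorphic inverse $(z,s)\mapsto(z,\Lambda(z,s))$. Then $\lambda(z)=\Lambda(z,0)$ is an $\F$-holomorphic germ with $\lambda(0)=0$ and $r(z,\lambda(z))=0$.

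\begin{center}
\section{Proof of Theorem \ref{T4}}
\end{center}

In this section ``germ'' means $\F$-holomorphic germ at the origin. Substitutions in germs are justified by Theorem \ref{fine}(c). For $d\ge1$ and $\lambda\in\C^d$ put
$$P(w,\lambda)=w^d+\sum_{j<d}\lambda_jw^j .$$
Define $\sigma:\C^d\to\C^d$ by $P(w,\sigma(t))=\prod_i(w-t_i)$, and let $\pi(x,t)=(x,\sigma(t))$ on $\C^p\times\C^d$.

\begin{lemma}\label{quot}
For every germ $g(x,w)$, with $w\in\C$, there is a germ $h(x,w,t)$ such that $g(x,w)-g(x,t)=(w-t)\,h(x,w,t)$.
\end{lemma}

\pf By Lemma \ref{ext}, $g$ is Lipschitz on an $\F$-open neighbourhood $V$ of $0$. The set of $(x,w,t)$ with $(x,w)\in V$ and $(x,t)\in V$ is $\F$-open. On this set, off $Z=\{w=t\}$, the difference quotient is bounded and $\F$-holomorphic. Apply Lemma \ref{ext} to it. \qed

Part (a) of the next lemma says that the roots of a polynomial are pluri-finely close to $0$ when its coefficients are.

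\begin{lemma}\label{sym}
(a) For every $\F$-neighbourhood $W$ of $0$ in $\C^p\times\C^d$ there is an $\F$-open neighbourhood $W'$ of $0$ with $\pi^{-1}(W')\subseteq W$.

(b) Every germ $g(x,t)$ that is symmetric in $t_1,\dots,t_d$ has the form $h\circ\pi$ for a germ $h$.
\end{lemma}

\pf Let $Z$ be the set of $(x,\lambda)$ for which $P(\cdot,\lambda)$ has a multiple root. The map $\pi$ is proper and open, and it is a holomorphic covering over the complement of $Z$.

(a) Take $\varphi$ on a ball $B$ from Lemma \ref{norm}, with $\eps=1/d!$. Define $\Phi$ on the open set $\pi(B)$ by
$$\Phi(\pi(x,t))=\sum_{\tau}\varphi(x,t_{\tau(1)},\dots,t_{\tau(d)}),$$
where $\tau$ runs over all permutations. If $\varphi$ is continuous, then $\Phi$ is continuous and psh off $Z$, hence psh. The general case follows by approximating $\varphi$ from above by $\varphi*\kappa_\rho$. Now $\Phi(0)>-1$, and all terms of the sum are nonpositive. So $W'=\{\Phi>-1\}$ has the required property.

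(b) Choose an $\F$-open neighbourhood $W$ of $0$, invariant under permutations, on which $g$ is bounded, symmetric and $\F$-holomorphic. Let $W'$ be as in (a). The equation $h_0\circ\pi=g$ defines a bounded function $h_0$ on $W'$. Off $Z$ it is the composition of $g$ with local holomorphic sections of $\pi$, so it is $\F$-holomorphic on $W'\setminus Z$. Lemma \ref{ext} gives a germ $h$ that agrees with $h_0$ off $Z$. Then $h\circ\pi=g$ off $\pi^{-1}(Z)$, and by $\F$-continuity the two germs are equal. \qed

\begin{lemma}\label{gen}
For every germ $g(z,w)$ there are germs $q(z,w,\lambda)$ and $r_j(z,\lambda)$ such that
\begin{equation}\label{e4}
g(z,w)=q(z,w,\lambda)\,P(w,\lambda)+\sum_{j<d}r_j(z,\lambda)\,w^j .
\end{equation}
\end{lemma}

\pf Apply Lemma \ref{quot} in the variable $w$ to $g$, then to the quotient, and so on, $d$ times in all. This gives Newton's interpolation formula
$$g(z,w)=\tilde q(z,w,t)\prod_{i=1}^d(w-t_i)+\sum_{j<d}\tilde r_j(z,t)\,w^j$$
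with germs $\tilde q$ and $\tilde r_j$. Substituting $w=t_i$, we get $\sum_j\tilde r_j(z,t)t_i^j=g(z,t_i)$ for all $i$ and all $(z,t)$ in an $\F$-neighbourhood of $0$. When the $t_i$ are distinct these equations determine the $\tilde r_j$, which are therefore symmetric in $t$ at such points. By $\F$-continuity the germs $\tilde r_j$ are symmetric. It follows that $\tilde q$ is symmetric where $\prod(w-t_i)\ne0$, and hence as a germ. Now apply Lemma \ref{sym}(b). \qed

\pf[Proof of Theorem \ref{T4}] A germ that does not vanish at $0$ is a unit, so we may assume $d\ge1$. Apply Lemma \ref{gen} to $f$, and pass to Taylor series in (\ref{e4}). Setting $z=0$ and $\lambda=0$, we find $r_j(0)=0$ and $q(0)\ne0$. Differentiating first with respect to $\lambda_k$, we find
$$\sum_{j<d}\frac{\partial r_j}{\partial\lambda_k}(0)\,w^j\equiv-w^k\,T_0q(0,w,0)\pmod{w^d}.$$
So the matrix $\partial r/\partial\lambda(0)$ is triangular, with diagonal entries $-q(0)$. The implicit function theorem of Section 5 gives a germ $\lambda(z)$ with $\lambda(0)=0$ and $r(z,\lambda(z))=0$. Then
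$$f(z,w)=q(z,w,\lambda(z))\,P(w,\lambda(z)),$$
which is (a). For (b), apply Lemma \ref{gen} to $g$, substitute this same $\lambda(z)$, and use (a). Uniqueness holds for formal power series, and $T_0$ is injective. \qed

\pf[Proof of Corollary \ref{C5}] The ring $\A_n$ is local. By Lemma \ref{quot} its maximal ideal $\mathfrak m$ is generated by the coordinates. Hence every germ is congruent modulo $\mathfrak m^k$ to its Taylor polynomial of degree less than $k$, and the completion of $\A_n$ is the ring of formal power series.

We show by induction on $n$, starting from $\A_0=\C$, that $\A_n$ is Noetherian. Let $f\ne0$ belong to an ideal $I$. Since $T_0f\ne0$, a linear change of coordinates makes $f$ regular of some order. By Theorem \ref{T4}(b), $\A_n/(f)$ is a finite $\A_{n-1}$-module. So $I/(f)$ is finitely generated, and so is $I$. A Noetherian local ring with regular completion is regular, and it has unique factorization by the Auslander--Buchsbaum theorem.

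The rings $T_0\A_n$ contain the polynomials. They are closed under permutation of the variables, inversion of formal units and Weierstrass division. If $f\in\A_{n+p}$ and $T_0f$ involves only the first $n$ variables, then $T_0f$ is the Taylor series of $f(z,0)\in\A_n$. These are the axioms of a Weierstrass system over $\C$. Denef and Lipshitz \cite[Theorem 1.1]{DL} proved that in any such system formal solutions can be approximated to any order by solutions in the system. As $T_0$ is injective and commutes with substitution, this is the last assertion. \qed

\begin{center}
\section{Proof of Theorem \ref{T6}}
\end{center}

We give the arguments in full, to make clear that they use no compactness of neighbourhoods. The formal properties of coherent sheaves are valid on any ringed space, see \cite[Annex]{GR}.

\medskip
\pf[Proof of Theorem \ref{T6}(a)] We use induction on $n$, the case $n=0$ being trivial. Let $f_1,\dots,f_s$ be $\F$-holomorphic on an $\F$-neighbourhood of $0$. We must show that their sheaf of relations is finitely generated on a smaller one. We may assume that none of the germs is zero. By a linear change of coordinates and Theorem \ref{T4}(a), we may then assume that the $f_i$ are monic polynomials in $w$ whose coefficients are $\F$-holomorphic on an $\F$-open set $U\ni0$ in $\C^{n-1}$. Let $f_s$ have the largest degree, say $d$.

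Fix $x=(x',x_n)\in U\times\C$. We claim that the relations at $x$ are generated by those whose entries are polynomials in $\A_{x'}[w]$ of degree at most $d$. By Theorem \ref{T4}(a) at $x$, we have $f_s=uP$, with $u$ a unit and $P$ a Weierstrass polynomial in $w-x_n$ of degree $e\ge0$. By uniqueness of division, if $P$ divides a polynomial in $\A_x$, then the quotient is a polynomial. In particular $u$ is a polynomial of degree $d-e$.

Let $(g_1,\dots,g_s)$ be a relation at $x$. For $i<s$ write $g_i=q_if_s+r_i$ with $\deg r_i<e$. Subtract $q_i$ times the relation that has $f_s$ in place $i$ and $-f_i$ in place $s$. What remains is a relation $(r_1,\dots,r_s)$. Since $P\cdot ur_s=-\sum_{i<s}r_if_i$ is a polynomial of degree less than $d+e$, the germ $ur_s$ is a polynomial of degree less than $d$. So are the $ur_i$ with $i<s$. This proves the claim.

The polynomial relations of degree at most $d$ are the solutions of a finite linear system for their coefficients, whose matrix is $\F$-holomorphic on $U$. By induction, finitely many solutions generate all solutions at every point of an $\F$-open set $U'\ni0$. By the claim, they generate the relations at every point of the $\F$-open set $U'\times\C$. \qed

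\begin{lemma}\label{prime}
Let $\p=(f_1,\dots,f_s)$ be a prime ideal of $\A_n$.

(a) If $g\in\A_n\setminus\p$, then every $\F$-neighbourhood of $0$ contains a point where $f_1=\dots=f_s=0$ and $g\neq0$.

(b) There are $g_1,\dots,g_c\in\p$, with $c\ge0$, and $\delta\in\A_n\setminus\p$ such that $\delta\p\subseteq(g_1,\dots,g_c)$ and such that, in some $\F$-neighbourhood of $0$, the differentials $dg_1,\dots,dg_c$ are linearly independent wherever $\delta\ne0$.
\end{lemma}

\pf Both parts are trivial if $\p=0$, and in particular if $n=0$. Otherwise we may assume that $\p$ contains a Weierstrass polynomial $P=P(w,\lambda(z))$, and we argue by induction on $n$. Let $\p'=\p\cap\A_{n-1}$, and let $L$ be the field of fractions of $\A_{n-1}/\p'$. The class of $w$ modulo $\p$ is algebraic over $L$. Clear denominators in its minimal polynomial and lift the result to $M\in\A_{n-1}[w]$, with leading coefficient not in $\p'$. Then $M\in\p$ and $\partial M/\partial w\notin\p$.

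Write $f_i=q_iP+r_i$ and $g=qP+r$, with $r_i,r\in\A_{n-1}[w]$; for part (b) take $g=1$. In $L[w]$, the polynomial $M$ divides $P$ and the $r_i$, and it is coprime to $r$. So there is $b\in\A_{n-1}\setminus\p'$, divisible by the leading coefficient of $M$, such that in $\A_{n-1}[w]$
\begin{equation}\label{e5}
bP,\ br_i\in(M)+\p'[w],\qquad b\in(M,r)+\p'[w].
\end{equation}

(a) Let $W$ be an $\F$-neighbourhood of $0$, so small that the divisions by $P$ are valid on it. Apply Lemma \ref{sym}(a) to the set of $(z,t)$ with $(z,t_i)\in W$ for all $i$, and use the $\F$-continuity of the map $z\mapsto(z,\lambda(z))$. We obtain an $\F$-neighbourhood $U$ of $0$ in $\C^{n-1}$ such that all zeros of $P$ in $U\times\C$ lie in $W$. Shrink $U$ so that the polynomial identities expressing (\ref{e5}), with fixed generators of $\p'$, hold on $U\times\C$.

By induction there is $z\in U$ at which these generators vanish and $b(z)\ne0$. The polynomial $M(z,\cdot)$ has positive degree, so it has a root $w$. By (\ref{e5}), $P$ and the $r_i$ vanish at $(z,w)$ and $r$ does not. Hence $(z,w)\in W$, and it is the required point.

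(b) Let $g_1,\dots,g_{c-1}$ and $\delta'$ be given by the induction hypothesis for $\p'$. Take $g_c=M$ and $\delta=b\,\delta'\,\partial M/\partial w$. By (\ref{e5}) we have $b\p\subseteq(M)+\p'\A_n$, which gives the inclusion. The differentials are independent where $\delta\ne0$, because $g_1,\dots,g_{c-1}$ do not depend on $w$. \qed

\pf[Proof of Theorem \ref{T6}(b) and (c)] If no power of $g$ lies in $(f_1,\dots,f_s)$, then some prime ideal contains the $f_i$ but not $g$. Lemma \ref{prime}(a) now gives (b).

For (c), let $X$ be $\F$-analytic. The assertion is trivial off $X$, so we work at a point of $X$, which we take to be $0$. Since $\A_n$ is Noetherian, in an $\F$-neighbourhood of $0$ the set $X$ is a finite union of zero sets of prime ideals. Finite intersections of coherent ideals are coherent, so we may assume that $X$ is the zero set of generators of one prime ideal $\p$. Let $\J$ be the sheaf of ideals that they generate, and take $g_1,\dots,g_c$ and $\delta$ from Lemma \ref{prime}(b).

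By part (a) the sheaf $(\J:\delta)/\J$ is coherent. Its stalk at $0$ is zero, so it is zero on an $\F$-open set $W\ni0$. Shrink $W$ so that $\delta\J\subseteq(g_1,\dots,g_c)\subseteq\J$ on $W$ and the statement about differentials holds there. We show that $\J$ is the ideal sheaf of $X$ on $W$.

Let $x\in W$ with $\delta(x)\ne0$. Then $\J_x=(g_1,\dots,g_c)_x$ is either $\A_x$ or is generated by part of a regular system of parameters. So it is a radical ideal, and by (b) it is the ideal of $X$ at $x$.

Now let $x\in W$ be arbitrary, and let $h$ be $\F$-holomorphic and zero on $X$ in an $\F$-open neighbourhood of $x$. In this neighbourhood, the coherent ideal $(\J:h)$ is the unit ideal wherever $\delta\ne0$. So $\delta$ vanishes on its zero set, and (b) gives $\delta^kh\in\J_x$ for some $k$. Since $(\J:\delta)_x=\J_x$, we conclude that $h\in\J_x$. \qed

\end{document}
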